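\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{defi}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wt}{\widetilde{\mathcal{W}}}
\newcommand{\A}{\overline{\mathcal{A}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lp}{L^p_{\mathrm{loc}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Next Order Asymptotics\\ for Coulomb Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rougerie and Serfaty proved that the second term in the ground state energy of a confined Coulomb gas, in dimension $d\ge2$, is determined by the minimum of a renormalized jellium energy, and that blown-up ground states minimize this energy almost everywhere. We give a short proof of their theorem, under weaker assumptions on the equilibrium measure. The trial states are made of independent random points, for which the energy of smeared charges is an exact expectation. Close points then require no treatment, and screening reduces to one cut-off and one convolution. The proof uses no separation of points, no boundary value problem and no tiling by cells of integer charge.
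\end{abstract}

\tableofcontents

\section{Introduction}

We consider $n$ equal point charges in $\R^d$, $d\ge2$, which repel each other through Coulomb forces and are held together by an external potential $V$. In the mean-field scaling their energy is
\begin{equation}\label{Hn}
H_n(x_1,\dots,x_n)=\sum_{i\ne j}w(x_i-x_j)+n\sum_{i=1}^nV(x_i),
\qquad
w(x)=\begin{cases}|x|^{2-d}&\text{if } d\ge3,\\ -\log|x|&\text{if } d=2.\end{cases}
\end{equation}
Thus $-\Delta w=c_d\delta_0$, with $c_2=2\pi$ and $c_d=(d-2)|\mathbb S^{d-1}|$ for $d\ge3$. The potential $V$ is continuous, and $V(x)/2-\one_{d=2}\log|x|\to+\infty$ as $|x|\to\infty$. It is classical that $\min H_n/n^2$ converges to $\En[\mu_0]$, where the equilibrium measure $\mu_0$ is the unique minimizer among probability measures of
\[
\En[\mu]=D(\mu,\mu)+\int V\,d\mu,\qquad D(f,g):=\iint w(x-y)\,df(x)\,dg(y).
\]

The next term was found by Sandier and Serfaty \cite{SS2} for $d=2$, and by Rougerie and Serfaty \cite{RS} for all $d\ge2$:
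\begin{equation}\label{expansion}
\boxed{\ \min H_n=n^2\En[\mu_0]-\Big(\frac n2\log n\Big)\one_{d=2}+n^{2-2/d}\,\xi_d+o(n^{2-2/d}),\ }
\end{equation}
where
\begin{equation}\label{xi}
\xi_d=\frac{\alpha_d}{c_d}\int\mu_0^{2-2/d}-\frac{\one_{d=2}}2\int\mu_0\log\mu_0 .
\end{equation}
Here $\alpha_d$ is the minimum of the \emph{renormalized energy} $\W$, the energy per unit volume of infinitely many charges in a neutralizing background of density one. The main theorem of \cite{RS} also describes the ground states: at the scale $n^{-1/d}$, around almost every point of the support of $\mu_0$, their electric fields minimize $\W$. Our purpose is to give a simple proof of this theorem.

\medskip

The difficulty is to turn an arbitrary infinite configuration with small $\W$ into $n$ points with small $H_n$. There are two obstacles. First, $\W$ is defined by smearing each charge at a scale $\eta$, and the smeared energy does not see pairs at distance much less than $\eta$, whose true interaction may be huge. Second, a finite piece of the configuration has a long-range field, which must be \emph{screened} before pieces can be put side by side.

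In \cite{RS} the first obstacle is removed by a separation theorem, based on an argument of Lieb and on Green function estimates. The second is removed by a construction going back to \cite{SS1}: one selects a good boundary, divides a layer around it into cells of integer charge, and solves Neumann problems in the cells. Petrache and Serfaty \cite{PS} simplified the approach by a monotonicity property in $\eta$, and screened configurations that need not be separated; see also \cite{Ser1}. Armstrong and Serfaty \cite{AS} organized it around subadditive and superadditive energies, with a probabilistic form of screening, and an updated account is in \cite{Ser2}. These treatments all keep a cell-by-cell screening construction.

A different line of work, starting with Lieb and Narnhofer \cite{LN}, concerns jellium in finite volume. Lewin, Lieb and Seiringer \cite{LLS} gave a short proof that several definitions of its ground state energy agree; see also \cite{CP,Lau}. Their argument does not deal with arbitrary infinite fields, which is what $\W$ requires. The value of the minimum is a separate question, which plays no role here; for the plane see the recent preprint \cite{OAI}.

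\medskip

Our proof rests on two observations.
\begin{enumerate}
\item \emph{The smeared energy is an expectation.} Draw one point from each smeared charge, independently. The mean energy of the resulting configuration is exactly the energy of the smeared charges minus their self-energies. The smeared energy therefore bounds the minimum from above, for every $\eta$ and however close the centers are. Moreover, any leftover positive charge of integer mass can be sampled in the same way.
\item \emph{The screening charge only has to fit under the background.} Multiply the field by a slowly varying cut-off, and average the charge that this creates over large balls. The result is uniformly small. If the configuration was taken with a density slightly below that of the true background, the leftover charge is positive, and the first observation applies.
\end{enumerate}
Since the leftover charge may occupy any region, finitely many macroscopic cubes suffice to handle a variable $\mu_0$, and the boundary of its support needs no attention. The lower bound on the smeared jellium energy, uniform in $\eta$, comes out as a corollary.

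Several ingredients are borrowed. The splitting of $H_n$ and the lower bound by smearing and by the ergodic theorem are those of \cite{SS1,SS2,RS}, where the ergodic approach is credited to Varadhan; the smearing inequality goes back to \cite{Ons,LN}. We prove what we need of them directly. Independent sampling is a classical way to bound minimal energies, known as jittered sampling \cite[Chapter 6]{BHS}. Averaging over small balls around given points is used by Marzo and Mas \cite{MM}, following Wolff, and in Thoma's isotropic averaging \cite{Tho}. Filling the unused space with a fluid of independent particles is the key idea of \cite{LLS}. What we have not found in the literature is the screening of Section \ref{sec:screen}, and its combination with sampling to bound $\min H_n$ by the smeared energy of an arbitrary field.

The method has its limits. It does not give the local laws or the error rates of \cite{AS}, and we do not discuss the positive temperature results of \cite{RS}.

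\section{Statement of main results}

We denote by $\Sigma$ the support of $\mu_0$, which is compact, and we assume that
\begin{equation}\label{H}
\begin{gathered}
\mu_0\text{ has a bounded density, which is continuous and positive}\\
\text{on an open set }\Omega\subset\Sigma\text{ with }|\Sigma\setminus\Omega|=0 .
\end{gathered}
\end{equation}
In \cite{RS} it is assumed that $\partial\Sigma$ is $C^1$ and that $\mu_0$ is $C^1$ and bounded above and away from zero on $\Sigma$. This implies \eqref{H}, with $\Omega$ the interior of $\Sigma$.

\subsection{The renormalized energy}

The definitions in this section are those of \cite{RS}. Fix a radial probability density $\rho$ supported in $B(0,1)$, with $D(\rho,\rho)<\infty$. For $\eta>0$ put
\[
\rho_\eta=\eta^{-d}\rho(\cdot/\eta),\qquad \delta_p^{(\eta)}=\rho_\eta(\cdot-p),\qquad f_\eta=w*\rho_\eta-w,\qquad s(\eta)=D(\rho_\eta,\rho_\eta).
\]
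Then $s(\eta)=\eta^{2-d}s(1)$ if $d\ge3$ and $s(\eta)=s(1)-\log\eta$ if $d=2$. In the notation of \cite{RS}, $c_ds(\eta)=\kappa_dw(\eta)+\gamma_2\one_{d=2}$. We write $K_R=[-R,R]^d$.

\begin{defi}[\textbf{Admissible fields and their energy}]\mbox{}\\
For $m>0$, the class $\A_m$ consists of the gradient fields $\E$ on $\R^d$ such that
\[
-\dv\E=c_d\Big(\sum_{p\in\Lambda}N_p\delta_p-m\Big),
\]
with $\Lambda$ locally finite and $N_p$ positive integers. For such a field let $\E_\eta=\E+\sum_pN_p\nabla f_\eta(\cdot-p)$, and
\begin{equation}\label{defW}
\W_\eta(\E)=\limsup_{R\to\infty}\fint_{K_R}|\E_\eta|^2-c_d\,m\,s(\eta),\qquad \W(\E)=\liminf_{\eta\to0}\W_\eta(\E).
\end{equation}
\end{defi}

The map $\E\mapsto\E^{(m)}:=m^{1-1/d}\E(m^{1/d}\,\cdot)$ is a bijection from $\A_1$ to $\A_m$, and a change of variables gives
\begin{equation}\label{scaling}
\W_{\eta m^{-1/d}}(\E^{(m)})=e\big(\W_\eta(\E),m\big),\qquad e(a,m):=m^{2-2/d}a-\one_{d=2}\,\frac{c_2}2\,m\log m .
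\end{equation}
Hence also $\W(\E^{(m)})=e(\W(\E),m)$. We set $e(a,0)=0$ and
\[
\Xi(a):=\frac1{c_d}\int_\Sigma e(a,\mu_0(x))\,dx .
\]
The function $\Xi$ is affine and strictly increasing, and \eqref{xi} reads $\xi_d=\Xi(\alpha_d)$.

\begin{theo}[\textbf{Minimum of the renormalized energy}]\label{th:W}\mbox{}\\
The number $\alpha_d:=\inf_{\A_1}\W$ is finite, the infimum is attained, and
\begin{equation}\label{allEta}
\alpha_d=\inf_{\eta>0}\ \inf_{\A_1}\W_\eta .
\end{equation}
Moreover, $\W$ has a minimizing sequence in $\A_1$ made of periodic fields.
\end{theo}

\subsection{Main result: ground state}

Throughout the paper $L=n^{1/d}$. For a configuration $\xbf=(x_1,\dots,x_n)$, the blown-up points, background and field are
\[
x_i'=Lx_i,\qquad \mu_0'=\mu_0(\cdot/L),\qquad \E^n=\nabla w*\Big(\sum_{i=1}^n\delta_{x_i'}-\mu_0'\Big).
\]
Fix $1<p<\frac d{d-1}$ and let $X=\Sigma\times\Lp(\R^d,\R^d)$. With the strong topology on $\Lp$, this is a Polish space. The configuration is described by the probability measure on $X$
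\begin{equation}\label{Pn}
P_n=\fint_\Sigma\delta_{(x,\,\E^n(Lx+\cdot))}\,dx .
\end{equation}

\begin{defi}[\textbf{Admissible probabilities}]\mbox{}\\
A probability measure $P$ on $X$ is admissible if
\begin{enumerate}
\item[(i)] its first marginal is the normalized Lebesgue measure on $\Sigma$;
\item[(ii)] $\E\in\A_{\mu_0(x)}$ for $P$-a.e. $(x,\E)$;
\item[(iii)] it is invariant under $(x,\E)\mapsto(x,\E(\lambda(x)+\cdot))$ for every $C^1$ map $\lambda:\Sigma\to\R^d$.
\end{enumerate}
We set $\Wt(P)=\frac{|\Sigma|}{c_d}\int\W(\E)\,dP(x,\E)$ if $P$ is admissible, and $\Wt(P)=+\infty$ otherwise.
\end{defi}

The following is \cite[Theorem 2]{RS}, under the assumption \eqref{H}.

\begin{theo}[\textbf{Energy and microscopic structure of ground states}]\label{th:main}\mbox{}\\
For each $n$ let $\xbf$ minimize $H_n$, and let $P_n$ be given by \eqref{Pn}. The sequence $(P_n)$ is relatively compact for the weak convergence of probability measures on $X$. Each of its limit points $P$ is admissible, and
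\[
\lim_{n\to\infty}n^{2/d-2}\Big(H_n(\xbf)-n^2\En[\mu_0]+\Big(\frac n2\log n\Big)\one_{d=2}\Big)=\Wt(P)=\min\Wt=\xi_d .
\]
For $P$-a.e. $(x,\E)$, the field $\E$ minimizes $\W$ over $\A_{\mu_0(x)}$.
\end{theo}

The proof has three steps.
\begin{itemize}
\item For each fixed $\eta$, the next order energy is bounded below by the $P$-average of $\W_\eta$, up to $O(\eta^2)$ (Proposition \ref{pro:low}).
\item For each fixed $\eta$ and \emph{every} $\E\in\A_1$, the next order term of $\min H_n$ is at most $\Xi(\W_\eta(\E))$ (Proposition \ref{pro:up}).
\item The second step forces $\W_\eta$ to be bounded below uniformly in $\eta$. One may then let $\eta\to0$ in the first step, and the two bounds meet.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:split} contains the splitting of $H_n$ and compares point charges with smeared charges in both directions. The lower bound is proved in Section \ref{sec:low} and the screening in Section \ref{sec:screen}. Section \ref{sec:up} gives the upper bound and concludes. Periodic minimizing sequences, which are not needed for Theorem \ref{th:main}, are constructed in Appendix \ref{app}.

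We use no result of \cite{RS} or of its successors. Besides the theorems of Prokhorov and Riesz--Kolmogorov, we rely only on the classical facts listed in Section \ref{sec:prelim}.

\section{Splitting formulae}\label{sec:split}

\subsection{Preliminaries}\label{sec:prelim}

\noindent\emph{Frostman's conditions} (\cite[Chapter I]{ST}, \cite[Chapter 2]{Ser1}). The function
\[
\zeta=w*\mu_0+\tfrac12V-\tfrac12\big(\En[\mu_0]+D(\mu_0,\mu_0)\big)
\]
is nonnegative on $\R^d$ and vanishes on $\Sigma$. These relations hold at every point, since $\zeta$ is continuous under our assumptions.

\smallskip
\noindent\emph{Newton's theorem} \cite[Theorem 9.7]{LL}. The function $f_\eta$ is nonpositive and vanishes outside $B(0,\eta)$. By scaling and by Gauss's law,
\begin{equation}\label{feta}
\|f_\eta\|_{L^1}=C\eta^2,\qquad |\nabla f_\eta|\le|\nabla w|\,\one_{B(0,\eta)} .
\end{equation}
In particular $\|\nabla f_\eta\|_{L^p}\to0$ as $\eta\to0$.

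\smallskip
\noindent\emph{The energy identity} \cite[Chapter I]{Lan}. If $q$ is a compactly supported signed measure of total mass zero, and $|q|$ has finite energy, then
\begin{equation}\label{energy}
c_dD(q,q)=\int|\nabla w*q|^2\le\int|Z|^2\qquad\text{for all }Z\in L^2\text{ with }-\dv Z=c_dq .
\end{equation}
The inequality holds because the divergence-free field $Z-\nabla w*q$ is orthogonal in $L^2$ to the curl-free field $\nabla w*q$.

\smallskip
\noindent\emph{Wiener's ergodic theorem} (\cite{Wie}, \cite[Chapter 10]{Kal}). Let $(\theta_\lambda)_{\lambda\in\R^d}$ be a measurable, measure-preserving action of $\R^d$ on a probability space, and let $\mathbf f\ge0$ be integrable. Then $\fint_{K_R}\mathbf f\circ\theta_\lambda\,d\lambda$ converges almost surely as $R\to\infty$, and the limit has the same mean as $\mathbf f$.

\smallskip
It is convenient to view smearing as a linear operation on fields.

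\begin{lem}[\textbf{Smearing is a convolution}]\label{lem:conv}\mbox{}\\
If $\E\in L^1_{\mathrm{loc}}$ is a gradient and $-\dv\E=c_dq$, with $q$ a signed Radon measure, then
\begin{equation}\label{conv}
\E*\rho_\eta=\E+\nabla f_\eta*q .
\end{equation}
In particular $\E_\eta=\E*\rho_\eta$ for $\E\in\A_m$.
\end{lem}

\begin{proof}
We have $\rho_\eta-\delta_0=-c_d^{-1}\Delta f_\eta$, where $f_\eta$ has compact support, and $\Delta\E=\nabla\dv\E=-c_d\nabla q$. Hence $\E*\rho_\eta-\E=-c_d^{-1}f_\eta*\Delta\E=\nabla f_\eta*q$. A constant background does not contribute to this, since $\int\nabla f_\eta=0$.
\end{proof}

From now on $\E_\eta$ stands for $\E*\rho_\eta$, for any field $\E$. The map $(\eta,\E)\mapsto\E_\eta$ is continuous into $\Lp$, so $\int_{K_R}|\E_\eta|^2$ is lower semicontinuous in $(\eta,\E)$.\footnote{Consequently the right-hand side of the formula for $\W_\eta(\E)$ is a Borel function of $(\eta,m,\E)$. By the projection theorem, $\W$ is measurable for the completion of any admissible $P$.}

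\subsection{Splitting lower and upper bounds}

For $y_1,\dots,y_n\in\R^d$ define
\[
F_n(y_1,\dots,y_n)=\sum_{i\ne j}w(y_i-y_j)-2\sum_{i=1}^n(w*\mu_0')(y_i)+D(\mu_0',\mu_0').
\]

\begin{lem}[\textbf{Splitting}]\label{lem:split}\mbox{}\\
For every configuration $\xbf$, with blow-up $\xbf'$,
\begin{equation}\label{split}
n^{2/d-2}\Big(H_n(\xbf)-n^2\En[\mu_0]+\Big(\frac n2\log n\Big)\one_{d=2}\Big)=\frac1nF_n(\xbf')+2n^{2/d-1}\sum_{i=1}^n\zeta(x_i).
\end{equation}
\end{lem}

\begin{proof}
Expressing $V$ in terms of $\zeta$ gives
\[
H_n(\xbf)-n^2\En[\mu_0]-2n\sum_i\zeta(x_i)=\sum_{i\ne j}w(x_i-x_j)-2n\sum_i(w*\mu_0)(x_i)+n^2D(\mu_0,\mu_0).
\]
If $d\ge3$, then $w(x)=n^{1-2/d}w(Lx)$. If $d=2$, then $w(x)=w(Lx)+\frac12\log n$, and the constant appears on the right-hand side with total weight $n(n-1)-2n^2+n^2=-n$.
\end{proof}

\begin{lem}[\textbf{Lower bound by smearing}]\label{lem:ons}\mbox{}\\
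There is a constant $C$, depending only on $d$, $\rho$ and $\|\mu_0\|_{L^\infty}$, such that for all $\xbf$ and all $\eta>0$
\[
F_n(\xbf')\ge\frac1{c_d}\int_{\R^d}|\E^n_\eta|^2-n\,s(\eta)-Cn\eta^2 .
\]
\end{lem}

\begin{proof}
We may assume that the points are distinct. The kernel $v=w-w*\rho_\eta*\rho_\eta=-f_\eta-f_\eta*\rho_\eta$ is nonnegative, and $\int v=C\eta^2$ by \eqref{feta}. Write $w=w*\rho_\eta*\rho_\eta+v$ in the definition of $F_n$. With $q=(\sum_i\delta_{x_i'}-\mu_0')*\rho_\eta$, this gives
\[
F_n(\xbf')=D(q,q)-n\,s(\eta)+\sum_{i\ne j}v(x_i'-x_j')-2\sum_i(v*\mu_0')(x_i')+\int(v*\mu_0')\,\mu_0' .
\]
Drop the two nonnegative terms in $v$, bound $v*\mu_0'$ by $C\eta^2$ in the remaining one, and apply \eqref{energy}.
\end{proof}

The converse is even simpler, and has no error term.

\begin{lem}[\textbf{Upper bound by sampling}]\label{lem:sample}\mbox{}\\
Let $\pi_1,\dots,\pi_n$ be probability densities of finite energy supported in $L\Sigma$, and let $Z\in L^2$ satisfy $-\dv Z=c_d(\sum_i\pi_i-\mu_0')$. Then
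\[
\inf_{(L\Sigma)^n}F_n\le\frac1{c_d}\int|Z|^2-\sum_{i=1}^nD(\pi_i,\pi_i).
\]
\end{lem}

\begin{proof}
Let $q=\sum_i\pi_i-\mu_0'$. The mean of $F_n$ under $\pi_1\otimes\dots\otimes\pi_n$ is
\[
\sum_{i\ne j}D(\pi_i,\pi_j)-2\sum_iD(\pi_i,\mu_0')+D(\mu_0',\mu_0')=D(q,q)-\sum_iD(\pi_i,\pi_i).
\]
The infimum is at most the mean, and \eqref{energy} concludes.
\end{proof}

\section{Lower bound to the ground state energy}\label{sec:low}

\begin{pro}[\textbf{Lower bound at fixed $\eta$}]\label{pro:low}\mbox{}\\
Consider a sequence of configurations with $\sup_nF_n(\xbf')/n<\infty$. Then $(P_n)$ is tight. If $P_n\rightharpoonup P$ along a subsequence, then $P$ is admissible and, along this subsequence,
\begin{equation}\label{low}
\frac{|\Sigma|}{c_d}\int\W_\eta(\E)\,dP(x,\E)\le\liminf_{n\to\infty}\frac{F_n(\xbf')}n+C\eta^2\qquad\text{for all }\eta>0,
\end{equation}
with $C$ as in Lemma \ref{lem:ons}.
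\end{pro}

\subsection{Compactness of local fields}

For a gradient field whose divergence is a Radon measure, set
\[
\mathcal N_R(\E)=\int_{K_R}|\E*\rho|^2+|\dv\E|(K_R).
\]

\begin{lem}[\textbf{A compactness criterion}]\label{lem:compact}\mbox{}\\
For any numbers $M_1,M_2,\dots$, the set $\mathcal K$ of gradient fields such that $\mathcal N_R(\E)\le M_R$ for all integers $R\ge1$ is relatively compact in $\Lp$.
\end{lem}

\begin{proof}
By \eqref{conv} and Young's inequality, for $\E\in\mathcal K$ and $\eta\le1$,
\[
\|\E-\E_\eta\|_{L^p(K_R)}\le c_d^{-1}M_{R+1}\|\nabla f_\eta\|_{L^p}.
\]
Taking $\eta=1$, and using $p<2$, we see that $\mathcal K$ is bounded in every $L^p(K_R)$. For fixed $\eta$, the set $\mathcal K*\rho_\eta$ is then totally bounded in $L^p(K_R)$ by the Riesz--Kolmogorov theorem, because translations of $\rho_\eta$ are continuous in $L^1$. Since $\|\nabla f_\eta\|_{L^p}\to0$, the set $\mathcal K$ is itself totally bounded in every $L^p(K_R)$.
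\end{proof}

\subsection{Large $n$ limit: proof of Proposition \ref{pro:low}}

By Fubini's theorem, every positive measure $\psi$ on $\R^d$ satisfies
\begin{equation}\label{fubini}
\int_\Sigma\psi(Lx+K_R)\,dx\le\frac{|K_R|}n\,\psi(\R^d).
\end{equation}

\noindent\emph{- Step 1: tightness.} Lemma \ref{lem:ons} with $\eta=1$ gives $\int|\E^n*\rho|^2\le Cn$, and $|\dv\E^n|(\R^d)\le2c_dn$. By \eqref{fubini}, $\int\mathcal N_R\,dP_n\le C|K_R|$. Given $\delta>0$, take $M_R=C|K_R|2^R/\delta$ in Lemma \ref{lem:compact}. Markov's inequality shows that $P_n(\Sigma\times\overline{\mathcal K})\ge1-\delta$ for all $n$. Thus $(P_n)$ is tight. We now work along a subsequence with $P_n\rightharpoonup P$.

\medskip
\noindent\emph{- Step 2: the limit fields are admissible.} The first marginal of $P$ is that of every $P_n$, which gives (i). Let $(x,\E)$ belong to the support of $P$, with $x\in\Omega$; this is the case $P$-almost surely. Every neighborhood of $(x,\E)$ has positive $P_n$-measure for $n$ large, so there are points $y_n\to x$ with $\E^n(Ly_n+\cdot)\to\E$ in $\Lp$. Hence $\E$ is a gradient. As $\mu_0$ is continuous at $x$,
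\[
\sum_i\delta_{x_i'-Ly_n}=-c_d^{-1}\dv\E^n(Ly_n+\cdot)+\mu_0(y_n+\cdot/L)\longrightarrow-c_d^{-1}\dv\E+\mu_0(x)
\]
in the sense of distributions. The measures on the left are positive, so their number of atoms in any ball stays bounded. The limit is therefore a locally finite sum of Dirac masses with integer weights, which proves (ii).

\medskip
\noindent\emph{- Step 3: invariance.} For $\lambda\in\R^d$ let $\theta_\lambda(x,\E)=(x,\E(\lambda+\cdot))$. This is a continuous action on $X$. If $\varphi$ is bounded and uniformly continuous on $X$, then
\[
\int\varphi\circ\theta_\lambda\,dP_n=\fint_{\Sigma+\lambda/L}\varphi\big(y-\lambda/L,\E^n(Ly+\cdot)\big)\,dy=\int\varphi\,dP_n+o(1),
\]
because $|\Sigma\,\triangle\,(\Sigma+\lambda/L)|\to0$. So $P$ is invariant under each $\theta_\lambda$. Since $\theta_\lambda$ does not move $x$, the same is true of the restriction of $P$ to $\{x\in S\}$, for any Borel set $S$. The invariance in (iii) follows for Borel maps $\lambda(x)$ with finitely many values, and then for continuous ones by approximation and dominated convergence.

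\medskip
\noindent\emph{- Step 4: the energy.} The function $\mathbf f(x,\E)=\fint_{K_1}|\E_\eta|^2$ is nonnegative and lower semicontinuous on $X$. By \eqref{fubini} and Lemma \ref{lem:ons},
\[
\frac{|\Sigma|}{c_d}\int\mathbf f\,dP\le\liminf_{n\to\infty}\frac1{c_dn}\int_{\R^d}|\E^n_\eta|^2\le\liminf_{n\to\infty}\frac{F_n(\xbf')}n+s(\eta)+C\eta^2 .
\]
On the other hand $\int_{K_R}|\E_\eta|^2\le\int_{K_{R+1}}\mathbf f\circ\theta_\lambda\,d\lambda$, so the ergodic theorem yields
\[
\int\Big(\limsup_{R\to\infty}\fint_{K_R}|\E_\eta|^2\Big)\,dP\le\int\mathbf f\,dP .
\]
Since $|\Sigma|\int\mu_0(x)\,dP=1$, the last two inequalities and \eqref{defW} give \eqref{low}. \qed

\section{Screening}\label{sec:screen}

We now confine an arbitrary field of finite smeared energy to a large cube. The background is allowed to change, and only an upper bound on the new background is required. No point is added or moved.

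\begin{pro}[\textbf{Screening by the background}]\label{pro:screen}\mbox{}\\
Let $m,\eta>0$, and let $\E\in\A_m$ satisfy $\W_\eta(\E)<\infty$. For every large $R$ there are points $p_1,\dots,p_N$, not necessarily distinct, a function $b\in L^1$ with $|b|$ of finite energy, and a field $Z\in L^2$, such that $Z$, $b$ and the $\delta_{p_i}^{(\eta)}$ are supported in $K_R$ and
\begin{equation}\label{scr1}
-\dv Z=c_d\Big(\sum_{i=1}^N\delta_{p_i}^{(\eta)}-b\Big)\quad\text{in }\R^d .
\end{equation}
Moreover, as $R\to\infty$,
\begin{gather}
N=(m+o(1))|K_R|,\qquad \sup b\le m+o(1),\label{scr2}\\
\frac1{c_d}\int|Z|^2-N\,s(\eta)\le|K_R|\Big(\frac{\W_\eta(\E)}{c_d}+o(1)\Big).\label{scr3}
\end{gather}
\end{pro}

\begin{proof}
Constants in this proof may depend on $\E$, $m$ and $\eta$. Write $\nu=\sum_pN_p\delta_p^{(\eta)}$, so that
\[
-\dv\E_\eta=c_d(\nu-m),\qquad \|\E_\eta\|_{L^2(K_R)}\le CR^{d/2}.
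\]
We use the two lengths $r=R^{1-1/d}$ and $\ell=R^{1-1/(2d)}$, which satisfy
\begin{equation}\label{scales}
1\ll r\ll\ell\ll R,\qquad (R/r)^{d/2}=R^{1/2}\ll\ell .
\end{equation}
Take smooth cut-offs, with gradients bounded by $C/\ell$, such that
\[
\one_{K_{R-4\ell}}\le\phi\le\one_{K_{R-3\ell}},\qquad \one_{K_{R-2\ell}}\le\chi\le\one_{K_{R-\ell}} .
\]

\noindent\emph{- Step 1: choice of the points.} Integration by parts and the Cauchy--Schwarz inequality give
\[
\int\phi\,\nu=m\int\phi+\frac1{c_d}\int\nabla\phi\cdot\E_\eta\ge m|K_{R-4\ell}|-\frac{CR^d}\ell=(m-o(1))|K_R| .
\]
Count the smeared charges with multiplicity. Each contributes at most $1$ to the left-hand side, and those that contribute are supported in $K_{R-2\ell}$, where $\chi=1$. We can thus select $N=(m+o(1))|K_R|$ of them, with centers $p_i$, so that
\begin{equation}\label{select}
\chi\nu-\sum_{i=1}^N\delta_{p_i}^{(\eta)}\ge0 .
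\end{equation}

\noindent\emph{- Step 2: cut-off and averaging.} We have
\[
-\dv(\chi\E_\eta)=c_d\chi(\nu-m)-g,\qquad g:=\nabla\chi\cdot\E_\eta,\qquad\|g\|_{L^2}\le CR^{d/2}/\ell .
\]
To replace $g$ by its average over balls of radius $r$, introduce
\[
u=\frac{\one_{B(0,r)}}{|B(0,r)|},\qquad Y(x)=\frac x{|\mathbb S^{d-1}|}\big(|x|^{-d}-r^{-d}\big)_+ ,
\]
which satisfy $\dv Y=\delta_0-u$ and $\|Y\|_{L^1}\le r$. The field
\[
Z:=\chi\E_\eta-Y*g
\]
is supported in $K_R$, and $-\dv Z=c_d\chi(\nu-m)-u*g$. This is \eqref{scr1}, with
\[
b:=m\chi+\frac1{c_d}\,u*g-\Big(\chi\nu-\sum_{i=1}^N\delta_{p_i}^{(\eta)}\Big).
\]
By Young's inequality and \eqref{scales},
\[
\|u*g\|_{L^\infty}\le Cr^{-d/2}\|g\|_{L^2}=o(1),\qquad\|Y*g\|_{L^2}\le r\|g\|_{L^2}=o(R^{d/2}).
\]
The first bound and \eqref{select} give $b\le m+o(1)$. Also $|b|\le C+\chi\nu$ has finite energy. The second bound gives
\[
\int|Z|^2\le\int_{K_R}|\E_\eta|^2+o(R^d)\le|K_R|\big(\W_\eta(\E)+c_d\,m\,s(\eta)+o(1)\big),
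\]
and \eqref{scr3} follows.
\end{proof}

\section{Upper bound to the ground state energy}\label{sec:up}

\subsection{The trial state}

\begin{pro}[\textbf{Upper bound at fixed $\eta$}]\label{pro:up}\mbox{}\\
Let $\eta>0$ and $\E\in\A_1$, and suppose that $a:=\W_\eta(\E)$ is finite. Then
\[
\limsup_{n\to\infty}\ \frac1n\inf_{(L\Sigma)^n}F_n\le\Xi(a).
\]
\end{pro}

\begin{proof}
Fix $0<\ep<1$.

\medskip
\noindent\emph{- Step 1: a step function below $\mu_0$.} There are finitely many closed cubes $Q_j\subset\Omega$, parallel to the axes and with disjoint interiors, and numbers $0<m_j<\min_{Q_j}\mu_0$, such that
\begin{equation}\label{riemann}
0<1-\sum_jm_j|Q_j|<\ep,\qquad\frac1{c_d}\sum_j|Q_j|\,e(a,m_j)\le\Xi(a)+\ep .
\end{equation}
Indeed, take the dyadic cubes of side $2^{-t}$ contained in $\Omega$, and $m_j=(1-2^{-t})\min_{Q_j}\mu_0$. As $t\to\infty$, the step function $\sum_jm_j\one_{Q_j}$ converges to $\mu_0$ boundedly and almost everywhere, by \eqref{H}. Since $e(a,\cdot)$ is continuous on $[0,\infty)$, \eqref{riemann} holds for $t$ large. The cubes now stay fixed while $n\to\infty$.

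\medskip
\noindent\emph{- Step 2: one screened copy of $\E$ in each cube.} Apply Proposition \ref{pro:screen} to $\E^{(m_j)}$, with smearing radius $\eta_j=\eta m_j^{-1/d}$, in the cube $K_R$ that is a translate of $LQ_j$. Translate the result into $LQ_j$. This gives a field $Z_j$, a background $b_j$ and $N_j$ smeared charges, each of self-energy $s(\eta_j)$. Put
\[
Z=\sum_jZ_j,\qquad\tau=\mu_0'-\sum_jb_j,\qquad k=n-\sum_jN_j ,
\]
and list all these smeared charges as $\pi_{k+1},\dots,\pi_n$. Summing \eqref{scr1} over $j$, we find
\begin{equation}\label{divZ}
-\dv Z=c_d\Big(\tau+\sum_{i>k}\pi_i-\mu_0'\Big).
\end{equation}
As $Z$ has compact support, \eqref{divZ} shows that $\int\tau=k$. By \eqref{scr2} and \eqref{riemann}, $1\le k\le\ep n$ for $n$ large. Since $m_j<\min_{Q_j}\mu_0$, \eqref{scr2} also shows that $\tau\ge0$ for $n$ large. Finally the $Z_j$ live in disjoint cubes, so \eqref{scr3}, \eqref{scaling} and \eqref{riemann} give
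\begin{equation}\label{main}
\frac1{c_d}\int|Z|^2-\sum_{i>k}D(\pi_i,\pi_i)\le n\big(\Xi(a)+\ep+o(1)\big).
\end{equation}

\noindent\emph{- Step 3: the leftover charge.} We write $\tau=\pi_1+\dots+\pi_k$ as a sum of probability densities such that
\begin{equation}\label{leftover}
-\sum_{i\le k}D(\pi_i,\pi_i)\le Cn\sqrt\ep ,
\end{equation}
with $C$ depending only on $\Sigma$. If $d\ge3$, then $w\ge0$ and we simply take $\pi_i=\tau/k$.

If $d=2$, enclose $L\Sigma$ in a square of side $S=C\sqrt n$, and let $M=\lceil\sqrt k\,\rceil$. Since $\tau$ is a density, vertical lines can cut the square into at most $M$ strips, each with an integer mass not exceeding $M$. Cut each strip horizontally into rectangles of mass $1$, and let the $\pi_i$ be the restrictions of $\tau$ to these $k$ rectangles. The widths of the rectangles add up to at most $MS$, and so do their heights. Since $\log t\le t$, the quantity $-D(\pi_i,\pi_i)$ is at most the diameter of the $i$-th rectangle. The left-hand side of \eqref{leftover} is thus at most $2MS\le C\sqrt{kn}\le Cn\sqrt\ep$.

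\medskip
All the $\pi_i$ have finite energy and are supported in $L\Sigma$, and $-\dv Z=c_d(\sum_{i=1}^n\pi_i-\mu_0')$ by \eqref{divZ}. Adding \eqref{main} and \eqref{leftover}, we obtain for $n$ large
\begin{equation}\label{trial}
\frac1{c_d}\int|Z|^2-\sum_{i=1}^nD(\pi_i,\pi_i)\le n\big(\Xi(a)+C\sqrt\ep\,\big).
\end{equation}
Apply Lemma \ref{lem:sample}, and let $n\to\infty$ and then $\ep\to0$.
\end{proof}

\subsection{Conclusion: proof of Theorems \ref{th:W} and \ref{th:main}}

Let $\omega_n$ denote the left-hand side of \eqref{split} at a minimizer of $H_n$, and set
\[
a_*=\inf_{\eta>0}\ \inf_{\A_1}\W_\eta .
\]
By definition $a_*\le\alpha_d$. Also $a_*<+\infty$, because the periodic field generated by the lattice $\mathbb Z^d$ has finite $\W_\eta$.

Since $\zeta=0$ on $\Sigma$, Lemma \ref{lem:split} and Proposition \ref{pro:up} give $\limsup\omega_n\le\Xi(a)$ for every finite value $a$ of any $\W_\eta$ on $\A_1$. Since $\zeta\ge0$, Lemmas \ref{lem:split} and \ref{lem:ons} give $\omega_n\ge F_n(\xbf')/n\ge-C$. Therefore
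\begin{equation}\label{astar}
a_*>-\infty\qquad\text{and}\qquad\limsup_{n\to\infty}\omega_n\le\Xi(a_*).
\end{equation}

In particular Proposition \ref{pro:low} applies to minimizers, and $(P_n)$ is relatively compact by Prokhorov's theorem. Consider any subsequence along which $P_n\rightharpoonup P$ and $\omega_n\to\omega$. Then $P$ is admissible. By \eqref{scaling}, for $P$-a.e. $(x,\E)$,
\[
\W_\eta(\E)\ge e(a_*,\mu_0(x))\ge-C\qquad\text{for all }\eta>0 .
\]
We may thus apply Fatou's lemma in \eqref{low} along a sequence $\eta\to0$, and we get $\Wt(P)\le\omega$. By \eqref{scaling} again, $\inf_{\A_m}\W=e(\alpha_d,m)$, so that every admissible probability has $\Wt\ge\Xi(\alpha_d)$. With \eqref{astar}, this closes the chain
\[
\Xi(a_*)\le\Xi(\alpha_d)\le\inf\Wt\le\Wt(P)\le\omega\le\Xi(a_*).
\]
All these numbers are therefore finite and equal. Hence $\alpha_d=a_*$, which is \eqref{allEta}. Every subsequence has a further subsequence of the above kind, so the whole sequence $\omega_n$ converges to $\Xi(\alpha_d)=\xi_d$, and every limit point $P$ minimizes $\Wt$. Finally, the equality $\Wt(P)=\Xi(\alpha_d)$ forces
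\[
\W(\E)=e(\alpha_d,\mu_0(x))=\inf_{\A_{\mu_0(x)}}\W\qquad\text{for $P$-a.e. }(x,\E).
\]
This proves Theorem \ref{th:main}.

Rescaling one such field gives a minimizer of $\W$ in $\A_1$. The statements of Theorem \ref{th:W} do not involve $V$, and \eqref{H} holds for $V(x)=|x|^2$, for which $\mu_0$ is uniform on a ball. So Theorem \ref{th:W} is proved as well, apart from its last sentence, which is treated below. \qed

\appendix
\section{Periodic minimizing sequences}\label{app}

We sample the same trial state on a torus. Let $0<\ep<1$, and use \eqref{allEta} to choose $\eta$ and $\E\in\A_1$ with $\W_\eta(\E)\le\alpha_d+\ep$. The construction in Proposition \ref{pro:up} only requires $\mu_0$ to be a probability density satisfying \eqref{H}, so we may carry it out with $\mu_0=\one_{[0,1]^d}$. For $n$ large it gives $\pi_1,\dots,\pi_n$ and $Z$, supported in $[0,L]^d$, which satisfy \eqref{trial} with $\Xi(a)\le(\alpha_d+\ep)/c_d$. On the torus $\mathbb T=\R^d/L\mathbb Z^d$ we have $-\dv Z=c_d(\sum_i\pi_i-1)$.

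Let $G$ be the mean-zero solution of $-\Delta G=c_d(\delta_0-1/n)$ on $\mathbb T$. Let $\gamma=\lim_{x\to0}(G-w)(x)$, and let $D_G$ be the bilinear form with kernel $G$. For distinct points $y_1,\dots,y_n\in\mathbb T$, the periodic field $\E^y=\sum_i\nabla G(\cdot-y_i)$ belongs to $\A_1$, and integration by parts gives
\[
\frac n{c_d}\W_\eta(\E^y)=\sum_{i,j}(G*\rho_\eta*\rho_\eta)(y_i-y_j)-n\,s(\eta)\ \xrightarrow[\eta\to0]{}\ \sum_{i\ne j}G(y_i-y_j)+n\gamma .
\]
Draw the $y_i$ independently with laws $\pi_i$; they are almost surely distinct. With $q=\sum_i\pi_i-1$, the mean of $\frac n{c_d}\W(\E^y)$ equals
\[
D_G(q,q)-\sum_i\big(D_G(\pi_i,\pi_i)-\gamma\big),
\]
and $c_dD_G(q,q)\le\int|Z|^2$ by the same orthogonality as in \eqref{energy}.

When $L=1$, the function $G-\gamma-w$ is smooth near the origin, vanishes there, and is bounded below on $K_1$. By scaling, $G-\gamma\ge w-C|x|/L$ on $K_L$ for all $L\ge1$. Hence
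\[
D_G(\pi_i,\pi_i)-\gamma\ge D(\pi_i,\pi_i)-C\,\frac{\diam(\supp\pi_i)}L .
\]
For $i>k$ the diameters are bounded independently of $n$, while for $i\le k\le\ep n$ they are at most $CL$. The errors thus add up to at most $C\ep n$ for $n$ large. By \eqref{trial}, the mean of $\W(\E^y)$ is at most $\alpha_d+C\sqrt\ep$. For every large $n$ there is therefore a field in $\A_1$ of period $n^{1/d}$ with $\W\le\alpha_d+C\sqrt\ep$. This completes the proof of Theorem \ref{th:W}. \qed

\end{document}
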